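\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Sp{{\mathbb S}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\nul{{\mathsf N}}
\newcommand\nn{{\mathsf n}}
\newcommand\eps{\varepsilon}
\newcommand\dd{\,\mathrm{d}}
\newcommand\ini{\mathrm{in}}
\newcommand\WP{\mathrm{WP}}
\newcommand\IP{\mathrm{IP}}
\newcommand\ac{\mathrm{ac}}
\newcommand\loc{\mathrm{loc}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1: #2.}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
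\newtheorem{rem}[prop]{Remark}
\newtheorem{notation}[prop]{Notations}
\numberwithin{equation}{section}

\title[A short proof of the Navier-Stokes-Fourier limit]{A short proof of the convergence from Boltzmann to Navier-Stokes-Fourier for general initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a new proof of a theorem of P.~Gervais: for large data with polynomial decay in velocity, the solution of the rescaled hard sphere Boltzmann equation exists as long as that of the incompressible Navier-Stokes-Fourier system, and converges to it strongly, up to an initial layer and acoustic waves. The only substantial fact that we import from kinetic theory is the spectral gap of the space homogeneous linearized operator. The initial layer is built by damping the conserved quantities, and two scalar moment identities replace the Ellis-Pinsky spectral theory. The proof needs fewer velocity moments than the original one, and no integrability assumption in the plane.
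\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The models}

\subsubsection{The Boltzmann equation}

Let $d\in\{2,3\}$, let $\Omega$ be $\R^d$ or $\T^d=(\R/2\pi\Z)^d$, and set $M(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$. When the Mach and Knudsen numbers both equal $\eps\in(0,1]$, the density $M+\eps f^\eps(t,x,v)$ of a gas of hard spheres is governed by
\begin{equation}\label{eqn:B}\tag{B$^\eps$}
\partial_tf^\eps=\cL^\eps f^\eps+\frac1\eps Q(f^\eps,f^\eps),\qquad f^\eps(0)=f_\ini,
\end{equation}
where $\cL^\eps=\eps^{-2}\cL-\eps^{-1}v\cdot\nabla_x$ and $\cL f=2Q(M,f)$. We write the collision operator as $Q(F,G)=Q^+(F,G)-\frac12Q^-(F,G)-\frac12Q^-(G,F)$, with
\begin{gather}
\label{eqn:weak}
\int Q^+(F,G)\,\phi\dd v=\iiint|v-v_*|F(v)G(v_*)\phi(v')\dd\sigma\dd v\dd v_*,\\
\notag
Q^-(F,G)(v)=F(v)\iint|v-v_*|G(v_*)\dd\sigma\dd v_* .
\end{gather}
Here $\sigma\in\Sp^{d-1}$, $v'=\frac12(v+v_*+|v-v_*|\sigma)$ and $v'_*=v+v_*-v'$. Both $Q^+$ and $Q$ are symmetric. The collision frequency $\nu=Q^-(1,M)$ is comparable to $\jb v=(1+|v|^2)^{1/2}$, and $\nu(v)/|v|\to|\Sp^{d-1}|$ at infinity.

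\subsubsection{Micro-macro decomposition}\label{scn:micro}

Set $(f,g)=\int fgM^{-1}\dd v$, and let $|\cdot|_M$ be the norm of $L^2(M^{-1}\mathrm dv)$. We denote by $\Pi$ the orthogonal projection on $\nul=\operatorname{span}\{M,v_1M,\dots,v_dM,|v|^2M\}$:
\begin{equation}\label{eqn:Pi}
\Pi f=\Big(\rho+u\cdot v+\theta\,\frac{|v|^2-d}2\Big)M,\qquad(\rho,u,\theta)=\int\Big(1,v,\frac{|v|^2-d}d\Big)f\dd v.
\end{equation}
The functions $\Pi f$ and $f_\bot=f-\Pi f$ are the \emph{macroscopic} and \emph{microscopic} parts of $f$. The conservation laws say that $\Pi Q(f,g)=0$ whenever $f$ and $g$ have three moments. The \emph{well-prepared part} $f_\WP$ is the macroscopic function with coefficients $(\bar\rho,\mathbb Pu,-\bar\rho)$, where $\mathbb P$ is the Leray projector and $\bar\rho=(2\rho-d\theta)/(d+2)$. The \emph{ill-prepared part} is $f_\IP=\Pi f-f_\WP$.

We use the following classical facts; see \cite{Grad}, and \cite{BM} for the gap in any dimension. On $L^2(M^{-1}\mathrm dv)$ the operator $\cL+\nu$ is bounded,\footnote{Here is a proof for both dimensions. The operator $Q^-(M,\cdot)$ is Hilbert-Schmidt. By \eqref{eqn:weak} and the Cauchy-Schwarz inequality, the norm of $Q^+(\cdot,M)$ is at most $\sup_v\iint|v-v_*|M(v_*)^{1/2}M(v_*')^{1/2}\dd\sigma\dd v_*$. This is finite because $\int M(v_*')^{1/2}\dd\sigma\lesssim\jb{v-v_*}^{1-d}$.} and $\cL$ is self-adjoint on the domain $\{|\nu f|_M<\infty\}$. It commutes with the orthogonal group, its kernel is $\nul$, and for some $\mathbf a\in(0,1)$ and all real $f$ in its domain,
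\begin{equation}\label{eqn:gap}
(\cL f,f)\le-\mathbf a\,|f_\bot|_M^2 .
\end{equation}
In particular $\cL$ is invertible on $\nul^\bot$.

\subsubsection{The hydrodynamic model}

The limit system is
\begin{equation}\label{eqn:INSF}\tag{INSF}
\left\{\begin{aligned}
\partial_tu+u\cdot\nabla u-\mu\Delta u&=-\nabla\pi,&\nabla\cdot u&=0,\\
\partial_t\theta+u\cdot\nabla\theta-\kappa\Delta\theta&=0,&\rho+\theta&=0,
\end{aligned}\right.
\end{equation}
with the usual viscosity and heat conductivity
\[
\mu=-\big(\cL^{-1}(v_1v_2M),v_1v_2M\big),\qquad\kappa=-\frac2{d+2}\big(\cL^{-1}B,B\big),\qquad B=v_1\frac{|v|^2-d-2}2M.
\]

\subsubsection{Hydrodynamic limits}

The passage from \eqref{eqn:B} to \eqref{eqn:INSF} was formalized by Bardos, Golse and Levermore \cite{BGL}. For strong solutions with small data and Gaussian decay, it was proved by Bardos and Ukai \cite{BU}, using the spectral theory of Ellis and Pinsky \cite{EP}. Gallagher and Tristani \cite{GT} removed the smallness assumption. Briant, Merino-Aceituno and Mouhot \cite{BMM} obtained uniform bounds for small data with polynomial decay, building on Gualdani, Mischler and Mouhot \cite{GMM}. Gervais \cite{G} then proved strong convergence for large data with polynomial decay. Our purpose is to give an elementary proof of his theorem.

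\subsection{Statement of the main result}

\begin{notation}
Fix $s>d/2$. For a weight $m=m(v)$ and $p\in[1,\infty]$, with conjugate exponent $p'$, we set
\[
\|f\|_{L^p(m)}=\big\|\,m(v)\|f(\cdot,v)\|_{H^s_x}\big\|_{L^p_v},
\]
with the obvious meaning if $f$ depends only on $v$. We write
\[
\cE^{p,\alpha}=L^p(\jb v^\alpha),\qquad\cE^{p,\alpha}_\nu=L^p(\jb v^\alpha\nu^{1/p}),\qquad E^\beta=L^\infty(\jb v^\beta M^{-1/2}).
\]
As in \cite{G}, elements of $\cE^{\infty,\alpha}$ and $E^\beta$ are also required to satisfy $m(v)\|f(\cdot,v)\|_{H^s}\to0$ as $|v|\to\infty$, where $m$ is the weight of the space.
\end{notation}

\begin{theo}\label{thm:main}
Let $p\in[1,\infty]$, $\beta\ge0$,
\[
\alpha>\alpha_*(p):=2+\frac{d+1}{p'},
\]
and $f_\ini\in\cE^{p,\alpha}$. If $\Omega=\T^d$, assume that $f_{\ini,\IP}=0$ and that $\Pi f_\ini$ is mean-free. Let $T\in(0,\infty]$ and let $(\rho^0,u^0,\theta^0)\in L^\infty([0,T);H^s)$, with gradient in $L^2([0,T);H^s)$, solve \eqref{eqn:INSF}. Let $f^0$ be the macroscopic function with these coefficients, and assume that $f^0(0)=f_{\ini,\WP}$. There is $\eps_0>0$ such that the following holds for $0<\eps<\eps_0$.
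\begin{itemize}
\item Equation \eqref{eqn:B} has a unique solution
\[
f^\eps\in L^\infty([0,T);\cE^{p,\alpha})\cap L^p_\loc([0,T);\cE^{p,\alpha}_\nu).
\]
It belongs to $L^p([0,T);\cE^{p,\alpha}_\nu)$ if $T<\infty$ or $\Omega=\T^d$. It is continuous with values in $\cE^{p,\alpha}$ if $p<\infty$, and also if $p=\infty$ and
\begin{equation}\label{eqn:transl}
\lim_{y\to0}\|f_\ini(\cdot+y,\cdot)-f_\ini\|_{\cE^{\infty,\alpha}}=0.
\end{equation}
\item One has $f^\eps=f^0+u^\eps_1+u^\eps_\infty+u^\eps_\ac$, with $u_1^\eps(0)=f_{\ini,\bot}$, $u^\eps_\infty(0)=0$, $u^\eps_\ac(0)=f_{\ini,\IP}$, and
\begin{gather}
\label{eqn:u1}\|u^\eps_1(t)\|_{\cE^{p,\alpha}}\le Ce^{-\gamma t/\eps^2}\|f_{\ini,\bot}\|_{\cE^{p,\alpha}},\\
\label{eqn:uinf}\lim_{\eps\to0}\ \sup_{0\le t<T}\|u^\eps_\infty(t)\|_{E^\beta}=0,\\
\label{eqn:uac}u^\eps_\ac\rightharpoonup^*0\quad\text{in }L^\infty_tE^\beta,
\end{gather}
where $C,\gamma>0$ depend only on $d,p,\alpha$. If $\Omega=\R^d$, then for every $q\in[1,\infty)$,
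\begin{equation}\label{eqn:uacq}
\lim_{\eps\to0}\big\|\jb v^\beta M^{-1/2}u^\eps_\ac\big\|_{L^q_tL^\infty_vW^{s,\infty}_x}=0.
\end{equation}
\item If $f_{\ini,\IP}=0$, then $u^\eps_\ac=0$.
\end{itemize}
\end{theo}

\begin{rem}
The threshold in \cite{G} is at least $3+d/p'$, which is never smaller than ours. For $p=1$ we need $\alpha>2$ instead of $\alpha>3$. The assumption $(\rho^0,u^0,\theta^0)(0)\in L^1$, made there when $\Omega=\R^2$, is not needed.
\end{rem}

\begin{rem}\label{rem:provisos}
In \cite{G} the solution is asserted to lie in $\mathcal C_b([0,T);\cE^{p,\alpha})\cap L^p([0,T);\cE^{p,\alpha}_\nu)$ without proviso. This cannot be taken literally in the two cases that we have set apart. Global integrability can fail when $\Omega=\R^d$, $T=\infty$ and $p<\infty$. Norm continuity can fail when $p=\infty$ and \eqref{eqn:transl} does not hold. Counterexamples are given in Section~\ref{scn:counter}. Condition \eqref{eqn:transl} holds as soon as $v\mapsto f_\ini(\cdot,v)\in H^s$ is continuous. As in \cite{GT}, the exponent $q$ is finite, since $u^\eps_\ac(0)$ does not depend on $\eps$.
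\end{rem}

\subsection{Notations}

Implicit constants in $\lesssim$ do not depend on $\eps$ or on the time interval. A hat denotes the Fourier transform in $x$, and $D=-i\nabla_x$. We fix $\bar\beta=\max\{\beta+1,22\}$ and write
\[
H=L^2(M^{-1/2}),\qquad E=L^\infty(\jb v^{\bar\beta}M^{-1/2})\subset E^\beta,\qquad\cE=L^p(\jb v^\alpha),\qquad\cE_\nu=L^p(\jb v^\alpha\nu^{1/p}).
\]
All weighted norms are equivalent on macroscopic functions, because $\nul$ has finite dimension.

A \emph{solution} of a kinetic equation $\partial_tf+\eps^{-1}v\cdot\nabla_xf=F$ is a function $f\in L^1_\loc([0,T);\cE^{1,\ell})$, for some $\ell>3$, which satisfies Duhamel's formula along the free transport in $H^s$ for almost every $v$. Our right-hand sides $F$ always belong to $L^1_{\loc,t}L^1_vH^s_x$, so this is equivalent to the formulation in distributions.

\subsection{Main reductions}

Let
\[
\cB^\eps=\cL^\eps-\eps^{-2}\Pi .
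\]
This operator damps every mode, including the conserved ones, at a rate of order $\eps^{-2}$. We look for $f^\eps=h+g$, where
\begin{equation}\label{eqn:system}
\left\{\begin{aligned}
\partial_th&=\cB^\eps h+\eps^{-1}Q(h,h+2g),&h(0)&=f_{\ini,\bot},\\
\partial_tg&=\cL^\eps g+\eps^{-1}Q(g,g)+\eps^{-2}\Pi h,&g(0)&=\Pi f_\ini.
\end{aligned}\right.
\end{equation}
The function $h$ decays like $e^{-\gamma t/\eps^2}$ and will be $u^\eps_1$. It has only polynomial decay in $v$, but it acts on $g$ through $\Pi h$, which is Gaussian. Moreover $\Pi h$ starts from zero and solves
\begin{equation}\label{eqn:Pih}
\eps^2\partial_t\Pi h+\Pi h=-\eps\,\Pi(v\cdot\nabla_xh).
\end{equation}
So the coupling term $\eps^{-2}\Pi h$ tends to zero in $L^1_tH$, and $g$ carries no initial layer.

For $g$ we use the energy inequality and two scalar identities for each Fourier mode, \eqref{eqn:id1} and \eqref{eqn:id2}. One combination of them gives the dissipation of $\Pi g$, and another gives the limit equations. The estimate for $\cB^\eps$ then upgrades bounds from $L^2_v$ to $L^\infty_v$. A single contraction argument solves \eqref{eqn:system} and proves the convergence.

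\subsection{Comparison with previous works}

The proof in \cite{G} relies on the eigenvalues and eigenprojectors of $\cL-iv\cdot\xi$ \cite{EP,G21}, on their extension to polynomial weights, and on the decay and convergence lemmas of \cite{GT}. Its coupling term is not small, and the projectors are used to extract a second initial layer from it. The later works of Gervais and Lods \cite{GL}, in Hilbert spaces, and of Carrapatoso, Gallagher and Tristani \cite{CGT}, on the torus, cover more collision operators, and they also rest on this spectral decomposition. None of these results is used here. Besides Section~\ref{scn:micro} and standard inequalities, we only quote the dispersive estimate \eqref{eqn:wave} for the wave equation.

Several of our tools are borrowed. Splitting the equation into a polynomial and a Gaussian part comes from \cite{GMM,BMM,G}, and has a precursor in \cite{C}. Lemma~\ref{lem:split} and the proof of Proposition~\ref{prop:damped} are simple versions of the splitting and enlargement arguments of \cite{GMM}. The averaging inequality \eqref{eqn:avg} is a special case of \cite[Theorem~1]{AC}. Subtracting $\Pi$ from $\cL$ is a classical device of the spectral theory, see \cite{U}. Our test functions are the Chapman-Enskog correctors, used as in \cite{BGL}. Their use to recover dissipation follows Kawashima \cite{K} and the energy methods developed for small data in \cite{Guo,Briant}. The fixed point around the fluid solution is the idea of \cite{GT}, see also \cite{CGT}, and the $L^4_t$ norm is familiar from the Navier-Stokes equations \cite{BCD}. What we believe to be new is the choice of \eqref{eqn:system}, and the observation that with this choice the two moment identities are enough.

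\subsection{Outline of the paper}

Section~\ref{scn:weighted} treats $Q$ and $\cB^\eps$, for polynomial and Gaussian weights at once. Section~\ref{scn:semigroup} proves uniform bounds for $\cL^\eps$. Section~\ref{scn:gauss} shows that $f^0$, together with the acoustic waves, almost solves the equation for $g$. Theorem~\ref{thm:main} is proved in Section~\ref{scn:proof}, except for two endpoint statements which are left to the appendix.

\section{Study in the weighted spaces}\label{scn:weighted}

In this section $p$ is any exponent in $[1,\infty]$. We call $(p,m)$ \emph{admissible} if, up to a constant factor,
\[
m(v)=\jb v^ke^{a\jb v^2},\qquad a\in\{0,\tfrac14\},\qquad k>2+d/p'.
\]
We then set $m_1(v)=\jb ve^{a\jb v^2}$. H\"older's inequality gives $L^p(m)\subset L^1(\jb vm_1)$.

\subsection{Estimates on the collision operator}

To a collision $(v,v_*,\sigma)$ we attach
\[
c=\frac{|v'-v_*|}{|v-v_*|},\qquad c_*=\frac{|v'-v|}{|v-v_*|},\qquad\text{so that}\quad c^2=1-c_*^2=\frac12\Big(1+\frac{v-v_*}{|v-v_*|}\cdot\sigma\Big).
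\]
Exchanging $v$ and $v_*$ exchanges $c$ and $c_*$ and leaves $v'$ fixed. For a set $\Theta$ of collisions, $Q^+_\Theta$ is defined by restricting the integral \eqref{eqn:weak} to $\Theta$.

\begin{lem}\label{lem:avg}
Let $m,n$ be any weights. If $|v-v_*|m(v')\le b(c,v_*)n(v)$ on $\Theta$, then
\[
\|Q^+_\Theta(F,G)\|_{L^p(m)}\le\|F\|_{L^p(n)}\iint b(c,v_*)c^{-d/p'}|G(v_*)|\dd\sigma\dd v_*
\]
for all functions $F,G$ of $v$. The same holds with the roles of $(F,v,c)$ and $(G,v_*,c_*)$ exchanged.
\end{lem}

\begin{proof}
By duality and H\"older's inequality in $v$, it is enough to show that, for fixed $v_*$,
\begin{equation}\label{eqn:avg}
\Big\|\int b(c,v_*)|\phi(v')|\dd\sigma\Big\|_{L^{p'}(\mathrm dv)}\le\|\phi\|_{L^{p'}}\int b(c,v_*)c^{-d/p'}\dd\sigma .
\end{equation}
Translate $v_*$ to the origin. Write $v=rO\mathbf e_1$, with $O\in SO(d)$ distributed by Haar measure, and replace $\sigma$ by $O\sigma$. Then $c$ depends only on $\sigma$, and $v'=cr\,O\sigma'$, where the unit vector $\sigma'$ depends only on $\sigma$. For fixed $\sigma$, the norm of $\phi(cr\,O\sigma')$ in $L^{p'}(|\Sp^{d-1}|r^{d-1}\mathrm dr\,\mathrm dO)$ equals $c^{-d/p'}\|\phi\|_{L^{p'}}$. Minkowski's inequality gives \eqref{eqn:avg}.
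\end{proof}

Since $|v'-v_*|=c|v-v_*|$, we have
\begin{equation}\label{eqn:vprime}
\jb{v'}\le c\jb v+2\jb{v_*},
\end{equation}
and symmetrically $\jb{v'}\le c_*\jb{v_*}+2\jb v$. One of $c,c_*$ is at least $1/\sqrt2$, so $\jb{v'}\le4\max\{c\jb v,c_*\jb{v_*}\}$. Also $\jb{v'}^2\le\jb v^2+\jb{v_*}^2$ and $|v-v_*|\le\jb v\jb{v_*}$. Therefore, for admissible $(p,m)$,
\begin{equation}\label{eqn:weights}
|v-v_*|m(v')\lesssim
\begin{cases}
c^k\,m_1(v_*)\,(m\nu)(v)&\text{on }\Gamma:=\{c\jb v\ge c_*\jb{v_*}\},\\
c_*^k\,m_1(v)\,(m\nu)(v_*)&\text{on }\Gamma^c.
\end{cases}
\end{equation}

\begin{lem}\label{lem:Q}
If $(p,m)$ is admissible, then
\[
\|Q(f,g)\|_{L^p(m)}\lesssim\|f\|_{L^p(m\nu)}\|g\|_{L^p(m)}+\|f\|_{L^p(m)}\|g\|_{L^p(m\nu)}.
\]
On the right-hand side, the $H^s$ norm may be replaced by any norm $[\,\cdot\,]$ such that $\|\varphi_1\varphi_2\|_{H^s}\lesssim[\varphi_1][\varphi_2]$.
\end{lem}

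\begin{proof}
The kernels of $Q^\pm$ are non-negative and $H^s$ is an algebra, so it is enough to consider the scalar functions $F=[f]$ and $G=[g]$. For $Q^-$, use $|v-v_*|\le\jb v\jb{v_*}$. For $Q^+=Q^+_\Gamma+Q^+_{\Gamma^c}$, use \eqref{eqn:weights}, Lemma~\ref{lem:avg} and $L^p(m)\subset L^1(m_1)$.
\end{proof}

\subsection{Splitting of the linearized operator}

For $R\ge1$, let $\Theta_R=\{|v|\le R,\ |v_*|\le R,\ c_*\ge1/R\}$. Then $\cL-\Pi=-\nu+\cK+\cA$, where
\[
\cK f=2Q^+_{\Theta_R^c}(f,M),\qquad\cA f=2Q^+_{\Theta_R}(f,M)-Q^-(M,f)-\Pi f.
\]

\begin{lem}\label{lem:split}
The operator $\cA$ is bounded from $\cE^{1,2}$ to $L^\infty(\jb v^nM^{-1/2})$ for all $R$ and $n$. If $(p,m)$ is admissible, there is $\vartheta<1$ such that, for all large $R$,
\[
\|\cK f\|_{L^p(m)}\le\vartheta\|f\|_{L^p(m\nu)}.
\]
\end{lem}

\begin{proof}
Again we may consider scalar functions. The function $Q^+_{\Theta_R}(F,M)$ is supported in $\{|v|\le2R\}$. It is bounded by $CR^{d+1}\|F\|_{L^1}$, by the symmetric form of Lemma~\ref{lem:avg} with $p=\infty$ and $m=n=1$. The other two terms of $\cA$ are explicit, and the first claim follows.

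Outside $\Theta_R$ we have $1\le\jb v\jb{v_*}/(Rc_*)$. Multiplying the second line of \eqref{eqn:weights} by this factor and applying Lemma~\ref{lem:avg}, we get
\[
\|Q^+_{\Gamma^c\setminus\Theta_R}(F,M)\|_{L^p(m)}\lesssim R^{-1}\|F\|_{L^1(\jb vm_1)}\lesssim R^{-1}\|F\|_{L^p(m)}.
\]
Next, let $b_R(c,v_*)$ be the supremum of $|v-v_*|m(v')/(m\nu)(v)$ over the collisions in $\Gamma\setminus\Theta_R$ with given $c$ and $v_*$. By \eqref{eqn:weights}, $b_R\lesssim c^km_1(v_*)$ uniformly in $R$. For fixed $c<1$ and $v_*$, and for large $R$, these collisions satisfy $|v|>R$. Hence \eqref{eqn:vprime} gives $\limsup_{R\to\infty}b_R\le c^k/|\Sp^{d-1}|$. By Lemma~\ref{lem:avg} and dominated convergence,
\[
\limsup_{R\to\infty}\|\cK\|_{L^p(m\nu)\to L^p(m)}\le\frac2{|\Sp^{d-1}|}\int c^{k-d/p'}\dd\sigma<\frac2{|\Sp^{d-1}|}\int c^2\dd\sigma=1.\qedhere
\]
\end{proof}

\subsection{The damped equation}

For $\gamma\ge0$, define
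\[
\|h\|_{p,m,\gamma}=\big\|e^{\gamma t/\eps^2}h\big\|_{L^\infty_tL^p(m\nu^{1/p'})}+\eps^{-2/p}\big\|e^{\gamma t/\eps^2}h\big\|_{L^p_tL^p(m\nu)}.
\]

\begin{prop}\label{prop:damped}
Let $(p,m)$ be admissible. There are $\gamma_0\in(0,1)$ and $C$, depending only on $d,p,m$, with the following property. For $\gamma\in[0,\gamma_0]$, the Cauchy problem for $\partial_th=\cB^\eps h+\eps^{-2}F$ has a unique solution, which satisfies
\begin{equation}\label{eqn:damped}
\|h\|_{p,m,\gamma}\le C\Big(\|h(0)\|_{L^p(m\nu^{1/p'})}+\eps^{-2/p}\big\|e^{\gamma t/\eps^2}F\big\|_{L^p_tL^p(m)}\Big),
\end{equation}
whenever the right-hand side is finite. If $p<\infty$, then $h$ is continuous with values in $L^p(m\nu^{1/p'})$.
\end{prop}

\begin{proof}
We take $t/\eps^2$ as the new time, which removes $\eps$ from \eqref{eqn:damped}.

\step{1}{The equation without $\cA$}
Consider
\begin{equation}\label{eqn:noA}
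(\partial_t+\eps v\cdot\nabla_x+\nu)h=J,\qquad J=\cK h+F.
\end{equation}
Let $\|\cdot\|_r$ be the norm of $e^{\gamma t}(\cdot)$ in $L^r_tH^s_x$, with $\gamma\le\frac12\inf\nu$. Translations are isometries of $H^s$. So for each $v$, Duhamel's formula and Young's inequality give
\begin{align*}
\nu\|h(v)\|_p&\le C\nu^{1/p'}\|h(0,v)\|_{H^s}+\frac\nu{\nu-\gamma}\|J(v)\|_p,\\
\nu^{1/p'}\|h(v)\|_\infty&\le\nu^{1/p'}\|h(0,v)\|_{H^s}+C\|J(v)\|_p.
\end{align*}
Multiply by $m$ and take $L^p_v$ norms. Choose $R$ as in Lemma~\ref{lem:split}, and $\gamma_0<\mathbf a$ so small that $\vartheta\sup_v\nu/(\nu-\gamma_0)<1$. By the first line and Fubini's theorem, Duhamel's formula for \eqref{eqn:noA} is a contraction in $L^p_tL^p(m\nu)$ with the weight $e^{\gamma t}$. With the second line, its fixed point satisfies \eqref{eqn:damped}. Continuity for $p<\infty$ follows by dominated convergence in $v$.

For any $\ell>3$, the same contraction for the pair $(1,\jb v^{\ell-1})$ shows that solutions of \eqref{eqn:noA} are unique in $L^1_\loc\cE^{1,\ell}$ when $R$ is large. We take $R$ large enough for this to hold with some $\ell>3$ such that $L^p(m\nu)\subset\cE^{1,\ell}$.

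\step{2}{The full equation}
Let $h_1$ be the solution of \eqref{eqn:noA} with the given data. The operator $\cL-\Pi-\eps v\cdot\nabla_x$ is a bounded perturbation of $-\nu-\eps v\cdot\nabla_x$ on $H$. By \eqref{eqn:gap}, it generates a semigroup of norm at most $e^{-\mathbf at}$. Hence the solution of
\[
(\partial_t+\eps v\cdot\nabla_x)h_2=(\cL-\Pi)h_2+\cA h_1,\qquad h_2(0)=0,
\]
satisfies $\|e^{\gamma t}h_2\|_{L^p_tH}\lesssim\|e^{\gamma t}\cA h_1\|_{L^p_tH}\lesssim\|h_1\|_{p,m,\gamma}$. The sum $h=h_1+h_2$ solves the equation of the proposition, which is \eqref{eqn:noA} with $F$ replaced by $F+\cA h$. As $\|\cA h\|_{L^p(m)}\lesssim\|h_1\|_{L^p(m)}+\|h_2\|_H$, Step~1 gives \eqref{eqn:damped} and the continuity.

Finally, let $h\in L^1_\loc\cE^{1,\ell}$, $\ell>3$, be a solution with zero data and zero source. Step~1 for the pair $(1,\jb v^{\ell-1})$ gives $\|h(t)\|_{\cE^{1,\ell-1}}\lesssim\int_0^t\|h\|_{\cE^{1,2}}$, so $h=0$ by Gronwall's lemma.
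\end{proof}

With $p=\infty$, $m=\jb v^{\bar\beta-1}M^{-1/2}$ and $\gamma=0$, estimate \eqref{eqn:damped} reads
\begin{equation}\label{eqn:dampedE}
\|h\|_{L^\infty_tE}\lesssim\|h(0)\|_E+\|\nu^{-1}F\|_{L^\infty_tE}.
\end{equation}

We now return to the exponents of Theorem~\ref{thm:main}. The condition $\alpha>\alpha_*(p)$ says exactly that $(p,\jb v^{\alpha-1/p'})$ is admissible. It also allows us to fix $\ell$ with $3<\ell<\alpha+1/p-d/p'$, so that
\[
\cE\subset\cE^{1,\ell-1},\qquad\cE_\nu\subset\cE^{1,\ell}.
\]
We fix $\gamma>0$ smaller than $\gamma_0$ for each of the pairs $(p,\jb v^{\alpha-1/p'})$, $(p,\jb v^{\alpha+1-1/p'})$ and $(1,\jb v^{\ell-1})$. We denote by $Y$ the space defined by the norm $\|\cdot\|_{p,m,\gamma}$ for the first pair. Thus
\[
\|h\|_Y\simeq\big\|e^{\gamma t/\eps^2}h\big\|_{L^\infty_t\cE}+\eps^{-2/p}\big\|e^{\gamma t/\eps^2}h\big\|_{L^p_t\cE_\nu}.
\]
By Lemma~\ref{lem:Q} and \eqref{eqn:damped}, the solution of $\partial_t\tilde h=\cB^\eps\tilde h+\eps^{-1}Q(h,h'+g)$ satisfies
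\begin{equation}\label{eqn:layerQ}
\|\tilde h\|_Y\lesssim\|\tilde h(0)\|_\cE+\eps\|h\|_Y\big(\|h'\|_Y+\|g\|_{L^\infty_tE}\big).
\end{equation}
Since $\Pi\cL=0$ and $\Pi Q=0$, it also satisfies \eqref{eqn:Pih}. In particular, on the torus, $\Pi\tilde h(t)$ is mean-free for all $t$ if it is so initially.

\begin{lem}\label{lem:layer}
Let $\bar h^\eps$ solve $\partial_t\bar h^\eps=\cB^\eps\bar h^\eps$ with $\bar h^\eps(0)=f_{\ini,\bot}$. Then
\[
\lim_{\eps\to0}\ \sup_t\,e^{\gamma t/\eps^2}\|\Pi\bar h^\eps(t)\|_H=0.
\]
\end{lem}

\begin{proof}
Let $\chi=\mathbf 1_{|D|\le\Lambda}$, which commutes with the equation. We use \eqref{eqn:damped} for the pair $(1,\jb v^{\ell-1})$. From \eqref{eqn:Pih}, $\Pi\bar h^\eps(0)=0$ and $\gamma<1$, we get
\[
e^{\gamma t/\eps^2}\|\chi\Pi\bar h^\eps(t)\|_H\lesssim\frac\Lambda\eps\int_0^te^{\gamma t'/\eps^2}\|\bar h^\eps(t')\|_{\cE^{1,3}}\dd t'\lesssim\eps\Lambda\|f_{\ini,\bot}\|_{\cE^{1,\ell-1}}.
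\]
The high frequencies contribute at most $C\|(1-\chi)f_{\ini,\bot}\|_{\cE^{1,\ell-1}}$. Let $\eps\to0$ and then $\Lambda\to\infty$.
\end{proof}

\section{Bounds on the semigroup}\label{scn:semigroup}

By \eqref{eqn:gap}, $\cL^\eps$ generates a contraction semigroup $U^\eps$ on $H$, which acts on each Fourier mode separately.

\subsection{Two moment identities}

Fix $\xi\ne0$. Complete $\omega=\xi/|\xi|$ into an orthonormal basis $\omega,\omega_2,\dots,\omega_d$, and set $V=v\cdot\omega$. In the coordinates \eqref{eqn:Pi}, the symmetric operator $A=\Pi V\Pi$ on $\nul$ is
\[
(\rho,u,\theta)\mapsto\big(\omega\cdot u,\ (\rho+\theta)\omega,\ \tfrac2d\,\omega\cdot u\big).
\]
It has an orthonormal basis of eigenvectors $e$, with eigenvalues $\lambda$, obtained by normalizing
\[
(v\cdot\omega_i)M,\quad(|v|^2-d-2)M\quad(\lambda=0),\qquad\quad\big(\tfrac1d|v|^2\pm\mathsf cV\big)M\quad(\lambda=\pm\mathsf c),
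\]
where $\mathsf c=\sqrt{1+2/d}$. We call the last two $e_\pm$. The orthogonal projections of $\widehat{\Pi f}(\xi)$ on $\ker A$ and on $\operatorname{span}\{e_+,e_-\}$ are $\widehat{f_\WP}(\xi)$ and $\widehat{f_\IP}(\xi)$.

For each basis vector, $(V-\lambda)e$ is a non-zero element of $\nul^\bot$. Therefore
\[
\kappa_e:=-\big(\cL^{-1}(V-\lambda)e,(V-\lambda)e\big)>0.
\]
By isotropy, $\kappa_e$ equals $\mu$ for the vectors $(v\cdot\omega_i)M$, equals $\kappa$ for the other vector of $\ker A$, and takes one value $\kappa_\ac$, independent of $\omega$, for $e_\pm$.

\begin{lem}\label{lem:psi}
For each basis vector $e$ there is a real function $\psi$ such that
\[
\cL\psi=(V-\lambda)e,\qquad\Pi(V-\lambda)\psi=-\kappa_ee,\qquad|\nu\psi|_M\lesssim1,
\]
uniformly in $\omega$.
\end{lem}

\begin{proof}
By rotation we may assume that $\omega,\omega_2,\dots,\omega_d$ is the canonical basis. Let $\psi_0=\cL^{-1}(V-\lambda)e$. We claim that $\Pi(V-\lambda)\psi_0+\kappa_ee$ is orthogonal to $\ker(A-\lambda)$. It is orthogonal to $e$ by the definition of $\kappa_e$. If $e'\ne e$ is a basis vector with the same eigenvalue, then $e$ and $e'$ have opposite parities in some $v_i$ with $i\ge2$, so $((V-\lambda)\psi_0,e')=0$. This proves the claim. Hence $\Pi(V-\lambda)\psi_0+\kappa_ee=(A-\lambda)\psi_1$ for some $\psi_1\in\nul$, and we take $\psi=\psi_0-\psi_1$.
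\end{proof}

Let $g$ be the mild solution in $H$ of $\partial_tg=\cL^\eps g+\eps^{-1}S$, where $S\in L^2_tH$ and $\Pi S=0$. At the frequency $\xi$,
\[
\partial_t\hat g=\eps^{-2}\cL\hat g-i\eps^{-1}|\xi|V\hat g+\eps^{-1}\hat S .
\]
By \eqref{eqn:gap}, $\frac12\frac{\mathrm d}{\mathrm dt}|\hat g|_M^2+\mathbf a\eps^{-2}|\hat g_\bot|_M^2\le\eps^{-1}|\hat S|_M|\hat g_\bot|_M$ for regular data. By density, in all cases and also for $\xi=0$,
\begin{equation}\label{eqn:energy}
\sup_t|\hat g|_M+\eps^{-1}\big\||\hat g_\bot|_M\big\|_{L^2_t}\lesssim\nn(\xi):=|\hat g(0,\xi)|_M+\big\||\hat S(\cdot,\xi)|_M\big\|_{L^2_t}.
\end{equation}
For a basis vector $e$, set $\cD=\partial_t+i\lambda|\xi|/\eps$ and
\[
y=(\hat g,e),\qquad z=(\hat g,\psi),\qquad j=\eps^{-1}(\hat g_\bot,(V-\lambda)e),\qquad r=(\hat g_\bot,(V-\lambda)\psi).
\]
We test the equation against $e$ and $\psi$, which lie in the domain of $\cL$. Lemma~\ref{lem:psi} gives
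\begin{align}
\label{eqn:id1}\cD y&=-i|\xi|j,\\
\label{eqn:id2}\eps\cD z&=j+i\kappa_e|\xi|y-i|\xi|r+(\hat S,\psi).
\end{align}
By \eqref{eqn:energy},
\begin{equation}\label{eqn:sizes}
\|y\|_{L^\infty_t}+\|z\|_{L^\infty_t}+\|j\|_{L^2_t}+\eps^{-1}\|r\|_{L^2_t}\lesssim\nn(\xi).
\end{equation}

\subsection{Uniform estimates}

Let $\varpi=\min\{1,|D|\}$ if $\Omega=\R^d$, and $\varpi=\mathrm{Id}$ if $\Omega=\T^d$.

\begin{prop}\label{prop:lin}
Let $g$ be the mild solution of
\begin{equation}\label{eqn:lin}
\partial_tg=\cL^\eps g+\eps^{-1}S+\eps^{-2}P,\qquad\text{where }\Pi S=0\text{ and }\Pi P=P.
\end{equation}
If $\Omega=\T^d$, assume that $\Pi g(0)$ and $P(t)$ are mean-free. Then
\[
\|g\|_{L^\infty_tE}+\|\varpi g\|_{L^2_tH}\lesssim\|g(0)\|_E+\|S\|_{L^2_tH}+\eps\|\nu^{-1}S\|_{L^\infty_tE}+\sup_te^{\gamma t/\eps^2}\|P(t)\|_H.
\]
\end{prop}

\begin{proof}
\step{1}{Dissipation}
Assume first that $P=0$. For $\xi\ne0$, \eqref{eqn:id1} and \eqref{eqn:id2} give
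\[
\eps\frac{\mathrm d}{\mathrm dt}(z\bar y)=i\kappa_e|\xi||y|^2+\big(j-i|\xi|r+(\hat S,\psi)\big)\bar y+i\eps|\xi|z\bar j.
\]
Integrate over a bounded interval $[0,t]$, and let $I$ be the norm of $|\hat g|_M$ in $L^2(0,t)$. By \eqref{eqn:sizes},
\[
|\xi|\,\|y\|^2_{L^2(0,t)}\lesssim\eps\nn^2+(1+\eps|\xi|)\,\nn I.
\]
Sum over the basis and add the bound $\int_0^t|\hat g_\bot|_M^2\lesssim\eps\nn I$, which follows from \eqref{eqn:energy}. We get $I^2\lesssim\eps|\xi|^{-1}\nn^2+(\eps+|\xi|^{-1})\nn I$, and therefore
\begin{equation}\label{eqn:diss}
\big\||\hat g|_M\big\|_{L^2_t}\lesssim(\eps+|\xi|^{-1})\,\nn(\xi).
\end{equation}
On the torus, $\Pi\hat g(t,0)$ is constant in time, hence zero, so \eqref{eqn:energy} controls the mode $\xi=0$. Integrating \eqref{eqn:energy} and \eqref{eqn:diss} in $\xi$ gives
\begin{equation}\label{eqn:linH}
\|g\|_{L^\infty_tH}+\|\varpi g\|_{L^2_tH}\lesssim\|g(0)\|_H+\|S\|_{L^2_tH}.
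\end{equation}
For general $P$, Duhamel's formula and Minkowski's inequality add to the right-hand side the term $\eps^{-2}\|P\|_{L^1_tH}\le\gamma^{-1}\sup_te^{\gamma t/\eps^2}\|P(t)\|_H$.

\step{2}{The bound in $E$}
Write \eqref{eqn:lin} as $\partial_tg=\cB^\eps g+\eps^{-2}(\Pi g+P+\eps S)$. We conclude by \eqref{eqn:dampedE} and Step~1, since $\|\Pi g+P\|_E\lesssim\|g\|_H+\|P\|_H$.
\end{proof}

\section{Study in the Gaussian space}\label{scn:gauss}

\subsection{Bilinear estimates}

For $t\le T$, define
\[
\|g\|_Z=\|\jb v^5\varpi^{1/2}g\|_H,\qquad\|g\|_{X_t}=\|g\|_{L^\infty(0,t;E)}+\|g\|_{L^4(0,t;Z)}.
\]
By the Cauchy-Schwarz inequality, $\|g\|_Z^2\le\|\jb v^{10}g\|_H\|\varpi g\|_H\lesssim\|g\|_E\|\varpi g\|_H$. Thus
\begin{equation}\label{eqn:interp}
\|g\|_{L^4_tZ}^2\lesssim\|g\|_{L^\infty_tE}\|\varpi g\|_{L^2_tH},
\end{equation}
and Proposition~\ref{prop:lin}, applied on $[0,t)$, bounds $\|g\|_{X_t}$.

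\begin{lem}\label{lem:bil}
One has $\|Q(f,g)\|_H\lesssim\|f\|_Z\|g\|_Z$ and $\|\nu^{-1}Q(f,g)\|_E\lesssim\|f\|_E\|g\|_E$.
\end{lem}

\begin{proof}
The second bound is Lemma~\ref{lem:Q} for the pair $(\infty,\jb v^{\bar\beta-1}M^{-1/2})$. The first is Lemma~\ref{lem:Q} for the pair $(2,\jb v^4M^{-1/2})$ and the norm $[\varphi]=\|\varpi^{1/2}\varphi\|_{H^s}$, provided that $\|\varphi_1\varphi_2\|_{H^s}\lesssim[\varphi_1][\varphi_2]$. This is clear on the torus. On $\R^d$, the norm $[\varphi]$ controls $\|\varphi\|_{\dot H^r}$ for $1/2\le r\le s$. Since $1/2\le d/4<d/2<s$, it controls $\|\varphi\|_{L^4}$ and $\|\hat\varphi\|_{L^1}$. It remains to write
\[
\|\varphi_1\varphi_2\|_{H^s}\lesssim\|\varphi_1\|_{L^4}\|\varphi_2\|_{L^4}+\|\hat\varphi_1\|_{L^1}\|\varphi_2\|_{\dot H^s}+\|\varphi_1\|_{\dot H^s}\|\hat\varphi_2\|_{L^1}.\qedhere
\]
\end{proof}

\subsection{The acoustic waves}

Define the damped wave semigroup and the approximate solution by
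\[
\widehat{W^\eps(t)\varphi}=\sum_\pm e^{-t(\pm i\mathsf c|\xi|/\eps+\kappa_\ac|\xi|^2)}(\hat\varphi,e_\pm)e_\pm,\qquad\bar g^\eps=f^0+W^\eps f_{\ini,\IP}.
\]
On the torus we simply have $\bar g^\eps=f^0$, and $f^0$ is mean-free because \eqref{eqn:INSF} conserves means. In both geometries, $f^0$ is continuous in $H$, $f^0\in L^\infty_tE$ and $\varpi f^0\in L^2_tH$. The heat factor gives $\|W^\eps\varphi\|_{L^\infty_tE}+\|\varpi W^\eps\varphi\|_{L^2_tH}\lesssim\|\varphi\|_H$. Hence, by \eqref{eqn:interp},
\begin{equation}\label{eqn:gbar}
\begin{gathered}
\sup_\eps\big(\|\bar g^\eps\|_{L^\infty_tE}+\|\varpi\bar g^\eps\|_{L^2_tH}\big)<\infty,\\
\|\bar g^\eps(t)\|_Z\lesssim\Phi(t):=\|f^0(t)\|_Z+\|e^{\kappa_\ac t\Delta}f_{\ini,\IP}\|_Z,\qquad\Phi\in L^4(0,T).
\end{gathered}
\end{equation}
Note that $\Phi$ does not depend on $\eps$.

\begin{lem}\label{lem:ac}
As $\eps\to0$, one has $\|Q(\bar g^\eps,\bar g^\eps)-Q(f^0,f^0)\|_{L^2_tH}\to0$. Moreover there are functions $u^\eps_\ac$, continuous in $H$, with all the properties listed in Theorem~\ref{thm:main} and such that $\|u^\eps_\ac-W^\eps f_{\ini,\IP}\|_{L^\infty_tE}\to0$.
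\end{lem}

\begin{proof}
If $f_{\ini,\IP}=0$, take $u^\eps_\ac=0$. Otherwise $\Omega=\R^d$. Write $\varphi=f_{\ini,\IP}$, and choose ill-prepared functions $\varphi_n\to\varphi$ in $H$ whose coefficients have Fourier transforms in $C^\infty_c(\R^d\setminus\{0\})$. For a scalar function $\phi$ of this type, the dispersive estimate \cite[Chapter~8]{BCD} states that
\begin{equation}\label{eqn:wave}
\|e^{i\tau|D|}\phi\|_{L^\infty}\le C_\phi\jb\tau^{-(d-1)/2}.
\end{equation}
Fix an integer $N>s$, and measure macroscopic functions in $W^{N,\infty}$ through their coefficients. The heat flow contracts $L^\infty$, so \eqref{eqn:wave} gives $\|W^\eps(t)\varphi_n\|_{W^{N,\infty}}\to0$ for each $t>0$. Bounding the Fourier transform in $L^1$ shows that this norm is at most $C_ne^{-t/C_n}$. By dominated convergence,
\begin{equation}\label{eqn:dispq}
\lim_{\eps\to0}\|W^\eps\varphi_n\|_{L^q_tW^{N,\infty}}=0,\qquad1\le q<\infty.
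\end{equation}

We have $Q(\bar g^\eps,\bar g^\eps)-Q(f^0,f^0)=Q(W^\eps\varphi,\bar g^\eps+f^0)$, and both arguments are macroscopic. Functions of $W^{N,\infty}$ are multipliers of $H^s$. So by Lemma~\ref{lem:bil}, the norm of this term in $L^2_tH$ is at most a constant times
\[
\|W^\eps\varphi_n\|_{L^2_tW^{N,\infty}}\|\bar g^\eps+f^0\|_{L^\infty_tH}+\|\varphi-\varphi_n\|_H\|\Phi\|_{L^4}.
\]
Letting $\eps\to0$ and then $n\to\infty$ proves the first claim.

Now let $n=n(\eps)\to\infty$ so slowly that the norm in \eqref{eqn:dispq} is at most $1/n$ for $q=1$ and $q=n$, and hence for all $q$ in between. Set
\[
u^\eps_\ac(t)=W^\eps(t)\varphi_n+\mathbf 1_{|D|\le\log(1/t)}(\varphi-\varphi_n),
\]
where the multiplier is the identity at $t=0$. Then $u^\eps_\ac(0)=\varphi$ and $\|u^\eps_\ac-W^\eps\varphi\|_{L^\infty_tE}\lesssim\|\varphi-\varphi_n\|_H$. The second term of $u^\eps_\ac$ vanishes for $t\ge1$. For $t<1$ its $W^{N,\infty}$ norm is at most $C\jb{\log t}^{N+d/2}\|\varphi-\varphi_n\|_H$, by Bernstein's inequality. This proves \eqref{eqn:uacq}. The coefficients of $u^\eps_\ac$ are bounded in $L^\infty_tH^s$ and tend to zero in distributions, which gives \eqref{eqn:uac}.
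\end{proof}

\subsection{Asymptotics of the linear problem}

Let $S=Q(f^0,f^0)$. By Lemma~\ref{lem:bil}, $S\in L^2_tH$ and $\nu^{-1}S\in L^\infty_tE$.

\begin{prop}\label{prop:conv}
Let $G^\eps$ solve $\partial_tG^\eps=\cL^\eps G^\eps+\eps^{-1}S$ with $G^\eps(0)=\Pi f_\ini$. Then $\|G^\eps-\bar g^\eps\|_{X_T}\to0$ as $\eps\to0$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:lin}, \eqref{eqn:interp} and \eqref{eqn:gbar}, it is enough to prove the convergence in $L^\infty_tE$.

\step{1}{The macroscopic part}
Fix $\xi\ne0$ with $\nn(\xi)<\infty$, and a basis vector $e$. We use the notation of Section~\ref{scn:semigroup} for $g=G^\eps$. Note that $\nn(\xi)$ does not depend on $\eps$. Adding $i|\xi|$ times \eqref{eqn:id2} to \eqref{eqn:id1} eliminates $j$:
\[
(\cD+\kappa_e|\xi|^2)(y+i\eps|\xi|z)=i|\xi|(\hat S,\psi)+|\xi|^2\big(r+i\eps\kappa_e|\xi|z\big).
\]
By \eqref{eqn:sizes} and \eqref{eqn:diss}, the last term is $O(\eps)$ in $L^2_t$, and $\eps|\xi|z$ is $O(\eps)$ in $L^\infty_t$, with constants depending on $\xi$. Set $\zeta=i\lambda|\xi|/\eps+\kappa_e|\xi|^2$. Since $\operatorname{Re}\zeta$ is positive and independent of $\eps$, we obtain, uniformly in $t\in[0,T)$,
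\begin{equation}\label{eqn:y}
y(t)=e^{-\zeta t}y(0)+i|\xi|\int_0^te^{-\zeta(t-t')}(\hat S(t'),\psi)\dd t'+O(\eps).
\end{equation}

Suppose that $\lambda=\pm\mathsf c$. The first term is the component of $W^\eps f_{\ini,\IP}$ along $e_\pm$. The integral tends to zero uniformly in $t$. Indeed, it is bounded by a constant times $\|(\hat S,\psi)\|_{L^2_t}$, and it is $O(1/|\zeta|)$, by integration by parts, when $(\hat S,\psi)$ is replaced by a function in $C^1_c$.

Suppose that $\lambda=0$. Write $f^0=\phi M$, so that $\phi(v')+\phi(v'_*)=\phi(v)+\phi(v_*)$. Squaring this relation gives the identity $S=-\frac12\cL(\phi^2M)$ of \cite{BGL}. Hence
\[
(S,\psi)=-\tfrac12(\phi^2M,Ve)=-(u^0\cdot\omega)\,(f^0,e).
\]
The last equality is a computation of Gaussian moments. For $e=(v\cdot\omega_i)M$, both sides equal $-(u^0\cdot\omega)(u^0\cdot\omega_i)$. For the unnormalized vector $\frac12(|v|^2-d-2)M$, both equal $-\frac{d+2}2(u^0\cdot\omega)\theta^0$, because $\rho^0=-\theta^0$. So the first two terms of \eqref{eqn:y} are Duhamel's formula for \eqref{eqn:INSF} at the frequency $\xi$, and their sum is $(\widehat{f^0}(t,\xi),e)$.

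We have shown that $\sup_t|\Pi\widehat{G^\eps}-\widehat{\bar g^\eps}|_M\to0$ for almost every $\xi\ne0$. On the torus both terms vanish at $\xi=0$. By \eqref{eqn:energy}, $|\widehat{G^\eps}|_M\lesssim\nn(\xi)$. The same bound holds for $\widehat{f^0}$, whose components are limits of those of $\widehat{G^\eps}$, and hence for $\widehat{\bar g^\eps}$. Since $\jb\xi^s\nn\in L^2_\xi$, dominated convergence gives $\Pi G^\eps-\bar g^\eps\to0$ in $L^\infty_tH$. This function is macroscopic, so it also tends to zero in $L^\infty_tE$.

\step{2}{The microscopic part}
We have $G^\eps_\bot(0)=0$ and
\[
\partial_tG^\eps_\bot=\cB^\eps G^\eps_\bot+\eps^{-1}\big(S+\Pi(v\cdot\nabla_xG^\eps)-v\cdot\nabla_x\Pi G^\eps\big).
\]
Let $\chi=\mathbf 1_{|D|\le\Lambda}$ with $\Lambda\ge1$. As $G^\eps$ is bounded in $L^\infty_tE$, estimate \eqref{eqn:dampedE} gives $\|\chi G^\eps_\bot\|_{L^\infty_tE}=O(\eps\Lambda)$. By Proposition~\ref{prop:lin},
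\[
\|(1-\chi)G^\eps_\bot\|_{L^\infty_tE}\lesssim\|(1-\chi)\Pi f_\ini\|_H+\|(1-\chi)S\|_{L^2_tH}+\eps\|\nu^{-1}S\|_{L^\infty_tE}.
\]
Let $\eps\to0$ and then $\Lambda\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{scn:proof}

For $(h,g)\in Y\times X_T$, define $\Xi(h,g)=(\tilde h,\tilde g)$ by solving in turn
\begin{align*}
\partial_t\tilde h&=\cB^\eps\tilde h+\eps^{-1}Q(h,h+2g),&\tilde h(0)&=f_{\ini,\bot},\\
\partial_t\tilde g&=\cL^\eps\tilde g+\eps^{-1}Q(g,g)+\eps^{-2}\Pi\tilde h,&\tilde g(0)&=\Pi f_\ini.
\end{align*}
On the torus $\Pi\tilde h$ is mean-free, so Proposition~\ref{prop:lin} applies in both geometries. A fixed point of $\Xi$ solves \eqref{eqn:system}.

Let $\delta>0$ be a small constant, to be chosen below. Since $\Phi\in L^4(0,T)$, there are times $0=t_0<t_1<\dots<t_n=T$, independent of $\eps$, such that $\|\Phi\|_{L^4(t_{i-1},t_i)}\le\delta$. We use the equivalent norm
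\[
\tn{(h,g)}=\|h\|_Y+\max_{1\le i\le n}2^{-i}\|g\|_{X_{t_i}},
\]
and we work in the closed ball of radius $\eta\le1$ centered at $(\bar h^\eps,\bar g^\eps)$. Constants $C_*$ may depend on $f_\ini$, $f^0$ and $n$, but not on $\eps$ or $\eta$.

\step{1}{$\Xi$ is Lipschitz with constant $1/2$}
Take two points $(h_1,g_1)$ and $(h_2,g_2)$ of the ball, at distance $\mathsf d$ from each other. By \eqref{eqn:layerQ}, $\|\tilde h_1-\tilde h_2\|_Y\le C_*\eps\mathsf d$. The difference $\tilde g_1-\tilde g_2$ solves \eqref{eqn:lin} with zero initial data, $P=\Pi(\tilde h_1-\tilde h_2)$ and
\[
S=2Q(\bar g^\eps,g_1-g_2)+Q(g_1+g_2-2\bar g^\eps,g_1-g_2).
\]
Apply Proposition~\ref{prop:lin} on $[0,t_i)$, together with Lemma~\ref{lem:bil} and \eqref{eqn:gbar}. Estimating the first term of $S$ in $L^2_tH$ on each subinterval separately, we get
\[
\|\tilde g_1-\tilde g_2\|_{X_{t_i}}\le C_0\delta\sum_{l\le i}\|g_1-g_2\|_{X_{t_l}}+C_*(\eps+\eta)\mathsf d\le2^{i+1}C_0\delta\,\mathsf d+C_*(\eps+\eta)\mathsf d,
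\]
where $C_0$ does not depend on the subdivision. Choose $\delta=1/(8C_0)$, which fixes $n$. The Lipschitz constant of $\Xi$ is then at most $\frac14+C_*(\eps+\eta)$. We fix $\eta$ so that this is at most $\frac12$ for small $\eps$.

\step{2}{$\Xi$ hardly moves the center}
Let $(\tilde h,\tilde g)=\Xi(\bar h^\eps,\bar g^\eps)$. By \eqref{eqn:layerQ}, $\|\tilde h-\bar h^\eps\|_Y\le C_*\eps$. The function $\tilde g-G^\eps$ solves \eqref{eqn:lin} with zero initial data and
\[
P=\Pi\bar h^\eps+\Pi(\tilde h-\bar h^\eps),\qquad S=Q(\bar g^\eps,\bar g^\eps)-Q(f^0,f^0).
\]
It tends to zero in $X_T$, by Proposition~\ref{prop:lin} and Lemmas~\ref{lem:layer}, \ref{lem:bil} and \ref{lem:ac}. With Proposition~\ref{prop:conv}, this gives
\[
\eta_\eps:=\tn{\Xi(\bar h^\eps,\bar g^\eps)-(\bar h^\eps,\bar g^\eps)}\longrightarrow0.
\]
So for small $\eps$, $\Xi$ maps the ball into itself. It has a fixed point $(h,g)$, at distance at most $2\eta_\eps$ from the center, and $f^\eps=h+g$ solves \eqref{eqn:B}.

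\step{3}{Properties of the solution}
Take $u^\eps_\ac$ from Lemma~\ref{lem:ac}, and set
\[
u^\eps_1=h,\qquad u^\eps_\infty=g-f^0-u^\eps_\ac .
\]
These functions have the stated initial values. By \eqref{eqn:layerQ}, $\|h\|_Y\le C\|f_{\ini,\bot}\|_\cE+C_*\eps\|h\|_Y$, which gives \eqref{eqn:u1} for small $\eps$. Property \eqref{eqn:uinf} follows from $\eta_\eps\to0$ and Lemma~\ref{lem:ac}.

We have $h\in L^\infty_t\cE\cap L^p_t\cE_\nu$ and $g\in L^\infty_tE$. Hence $f^\eps$ is bounded in $L^\infty_t\cE$ uniformly in $\eps$, and belongs to $L^p_t\cE_\nu$ on every bounded time interval. If $p<\infty$, then $h$ is continuous in $\cE$ by Proposition~\ref{prop:damped}. So is $g$, because it is continuous in $H$ and
\begin{equation}\label{eqn:HE}
\|g\|^p_{\cE_\nu}\lesssim\|g\|_H\|g\|_E^{p-1}.
\end{equation}
The remaining statements concern $T=\infty$ on the torus, and $p=\infty$. They are proved in Sections~\ref{scn:torus} and \ref{scn:pinfty}.

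\step{4}{Uniqueness}
Let $f$ be another solution in the class of the theorem. Both $f$ and $f^\eps$ belong to $L^\infty_t\cE^{1,\ell-1}\cap L^1_\loc\cE^{1,\ell}$. By Lemma~\ref{lem:Q} and Proposition~\ref{prop:damped} for the pair $(1,\jb v^{\ell-1})$, they are continuous in $\cE^{1,\ell-1}$. The functions $w=f-f^\eps$ and $\Sigma=f+f^\eps$ satisfy
\[
\partial_tw=\cB^\eps w+\eps^{-2}\big(\Pi w+\eps Q(w,\Sigma)\big).
\]
Suppose that $w(t)=0$. Let $J=[t,t+\tau]$ and $\mathcal N=\|w\|_{L^\infty(J;\cE^{1,\ell-1})}+\eps^{-2}\|w\|_{L^1(J;\cE^{1,\ell})}$. The same two results give
\[
\mathcal N\le C\mathcal N\Big(\eps^{-2}\tau+\eps^{-1}\|\Sigma\|_{L^1(J;\cE^{1,\ell})}+\eps\|\Sigma\|_{L^\infty(J;\cE^{1,\ell-1})}\Big).
\]
As $\tau\to0$, the parenthesis tends to $2\eps\|f^\eps(t)\|_{\cE^{1,\ell-1}}\le C_*\eps$. So if $\eps_0$ is small enough, $\mathcal N=0$ for small $\tau$. By continuity, $w=0$ on $[0,T)$.
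\qed

\appendix

\section{Endpoint cases}

Here $\eps$ is small and fixed, and constants may depend on it.

\subsection{Global integrability on the torus}\label{scn:torus}

Let $\Omega=\T^d$, $T=\infty$ and $p<\infty$. By \eqref{eqn:HE}, it is enough to show that $G(t):=\|g(t)\|_H$ is integrable. Consider the subspace of $H$ of functions whose macroscopic part is mean-free. On this invariant subspace, \eqref{eqn:linH} and contractivity give $t\|U^\eps(t)\|^2\le C$, so $U^\eps$ decays exponentially there. By Lemma~\ref{lem:bil} and H\"older's inequality,
\[
\|Q(g,g)\|_H\lesssim\|g\|_H^{3/2}\|\jb v^{20}g\|_H^{1/2}\lesssim G^{3/2}.
\]
Duhamel's formula for $g$ then gives, for some $c_0>0$,
\[
G(t)\lesssim e^{-c_0t}+\int_0^te^{-c_0(t-t')}G(t')^{3/2}\dd t'.
\]
We know from Proposition~\ref{prop:lin} that $G\in L^2\cap L^\infty$. Young's inequality gives first $G\in L^{4/3}$, hence $G\in L^{3/2}$, and then $G\in L^1$.

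\subsection{The case $p=\infty$}\label{scn:pinfty}

We first check the decay at infinity required in the definition of $\cE^{\infty,\alpha}$. Let $Y_0$ be the closed subspace of those $h\in Y$ for which $\|\mathbf 1_{|v|>R}h\|_Y\to0$ as $R\to\infty$. By our choice of $\gamma$, estimate \eqref{eqn:layerQ} also holds with $\alpha+1$ in place of $\alpha$. Approximating $f_{\ini,\bot}$ and $h$ by their truncations in $v$, we see that $\bar h^\eps\in Y_0$, and that $\tilde h\in Y_0$ whenever $h\in Y_0$. So the fixed point has $h\in Y_0$, and $\jb v^\alpha\|f^\eps(t,\cdot,v)\|_{H^s}\to0$ as $|v|\to\infty$, uniformly in $t$.

Now assume \eqref{eqn:transl}, and let $t_1<T$. The difference $w_y=f^\eps(t,x+y,v)-f^\eps(t,x,v)$ solves an equation of the same form as $w$ in Step~4. Lemma~\ref{lem:Q} and Proposition~\ref{prop:damped} give, with $C$ independent of $\eps$,
\[
\|w_y\|_{L^\infty(0,t_1;\cE)}\le C\|w_y(0)\|_\cE+C\|\Pi w_y\|_{L^\infty(0,t_1;H)}+C_*\eps\|w_y\|_{L^\infty(0,t_1;\cE)}.
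\]
The last term is absorbed. The other two tend to zero with $y$, by \eqref{eqn:transl} and because $\Pi f^\eps$ is continuous in $H$. On the other hand, the equation gives
\begin{equation}\label{eqn:short}
f^\eps(t+\tau,x,v)=f^\eps(t,x-\tau v/\eps,v)+O(\tau)\quad\text{in }H^s_x,
\end{equation}
uniformly in $t$ and for bounded $v$. Together with the uniform decay at infinity, this proves that $f^\eps$ is continuous in $\cE^{\infty,\alpha}$.

\subsection{Two counterexamples}\label{scn:counter}

We justify Remark~\ref{rem:provisos}. In both examples $f^0=0$, so $T=\infty$ is allowed.

Let $\Omega=\R^d$, $p<\infty$ and $f_\ini=\rho_\ini(x)|v|^2M/d$, which is ill-prepared. Suppose that $f^\eps\in L^p(0,\infty;\cE)$, and let $\rho,u$ be its first moments. For each $\delta>0$ there is $t\le1/\delta$ such that $\|\rho(t)\|_{L^2}\lesssim\delta^{1/p}$. Since $\eps\partial_t\rho+\nabla\cdot u=0$,
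\[
\|\mathbf 1_{|D|\le\delta}\,\rho_\ini\|_{L^2}\lesssim\delta^{1/p}+\delta\int_0^{1/\delta}\|u(t)\|_{L^2}\dd t\lesssim\delta^{1/p}.
\]
This fails for a suitable $\rho_\ini\in H^s$, since the left-hand side can tend to zero arbitrarily slowly.

Let $p=\infty$. Take disjoint sets $A_n$ of positive measure in $\{|v-\mathbf e_1|\le1/10\}$, and real functions $\phi_n$ of norm $1$ in $H^s$ with frequencies within distance $1$ of $\pm n\mathbf e_1$. Let $f_\ini$ be the microscopic part of $\sum_n\mathbf 1_{A_n}(v)\phi_n(x)$. For $\tau_n=\pi\eps/n$, $v\in A_n$ and large $n$, we have $\|\phi_n(\cdot-\tau_nv/\eps)-\phi_n\|_{H^s}\ge1$. The macroscopic part that was subtracted is continuous under translations. So by \eqref{eqn:short}, $f^\eps(\tau_n)$ does not converge to $f_\ini$ in $\cE^{\infty,\alpha}$.

\end{document}
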